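\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\NN{\mathbb{N}}
\def\kk{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\Af{\mathbb{A}}
\def\VV{\mathbb{V}}
\def\WW{\mathbb{W}}
\def\HH{\mathbb{H}}
\def\Hc{\mathscr{H}}
\def\Pc{\mathscr{P}}
\def\Bc{\mathscr{B}}
\def\Zc{\mathcal{Z}}
\def\Oc{\mathcal{O}}
\def\Ic{\mathcal{I}}
\def\Mc{\mathcal{M}}
\def\Qc{\mathcal{Q}}
\def\Fc{\mathcal{F}}
\def\pp{\mathfrak{p}}
\def\eps{\varepsilon}
\def\sat{\mathrm{sat}}
\def\pr{\mathrm{pr}}
\def\tS{\widetilde{\Sigma}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}

\title{The Exact Range of Bidegrees for the Implicitization of Bihomogeneous Parametrizations via Linear Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

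\begin{abstract}
We study the bidegrees $\nu$ in which the linear syzygies of a surface parametrization of bidegree $(m,n)$ yield its implicit equation. Outside two strips of $\NN^2$ we give a criterion in terms of the base scheme. It is sufficient for arbitrary base points, and necessary for local almost complete intersections. For a general parametrization we also find the range inside the strips, where it is bounded by a hyperbola.
\end{abstract}

\section{Introduction}

The method of moving surfaces \cite{SC} replaces the implicit equation of a rational surface by a matrix of syzygies of its parametrization. For parametrizations over $\PP^2$ with mild base points, linear syzygies of large enough degree suffice \cite{BJ,BC}. The optimal degree and the extraneous factors were determined in \cite{BCJ}.

Bus\'e and Dohm \cite[Theorem 2]{BD} treated parametrizations of bidegree $(m,m)$ whose base ideal $I$ is locally generated by three elements. They showed that in bidegree $(\nu,\nu)$, with $\nu\geq 2m-1-\mathrm{indeg}(I^\sat)$, the determinant of the approximation complex is a power of the implicit equation times a factor coming from the base points. Other bidegrees were reached in \cite{BDD}. Botbol \cite{Bot} then proved, for bidegree $(m,n)$ and the same kind of base points, that one can take any $\nu\geq(2m-1,n-1)$ or $\nu\geq(m-1,2n-1)$. This region does not grow in the presence of base points, so neither of the two bounds contains the other. Smaller bidegrees are reached in \cite{BuChen} by adding quadratic relations. Recently, Chen and Wang \cite{CW} handled arbitrary base points, without extraneous factors, by restricting the coefficients of the syzygies to an auxiliary ideal.

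\medskip

Here we keep the original matrix of all linear syzygies and ask exactly when it works. Let $\kk$ be an algebraically closed field of any characteristic. Set $A=\kk[s,u]$, $B=\kk[t,v]$, $S=A\otimes B$, $X=\PP^1\times\PP^1$ and $R=\kk[T_1,\ldots,T_4]$. Consider
$$\phi=(f_1:f_2:f_3:f_4): X\dashrightarrow\PP^3,\qquad f_i\in S_d,\quad d=(m,n),\quad m,n\geq1.$$
We assume only that
\begin{itemize}
\item the closed image of $\phi$ is a surface $\Hc$, with equation $F$;
\item the $f_i$ have no common factor, so that $I=(f_1,\ldots,f_4)$ defines a finite scheme $\Pc\subset X$.
\end{itemize}
For $\nu\in\NN^2$, let $M_\nu$ be the matrix whose columns express $\sum a_iT_i$ in a basis of $S_\nu$, where $(a_i)$ runs over a basis of the syzygies of the $f_i$ in $S_\nu^4$. Its \emph{maximal minors} are those of size $\dim S_\nu$. We call $\nu$ \emph{central} if
$$(\nu_1+1-m)(\nu_2+1-n)\geq0,$$
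and \emph{lateral} otherwise. The bidegrees in \cite{BD} and \cite{Bot} are all central.

For central $\nu$, Theorem \ref{main} gives the criterion
$$(I^\sat)_{(2m-2-\nu_1,\,2n-2-\nu_2)}=0.$$
It contains both bounds above, and under their hypothesis on $\Pc$ it is necessary and sufficient. It remains sufficient with no hypothesis on $\Pc$, provided one uses the largest non-zero minors of $M_\nu$. Theorem \ref{general} then covers all of $\NN^2$ for a general $\phi$. In particular, for lateral $\nu$ the gcd of the maximal minors is $F$ if and only if
$$(2\nu_1+2-m)(2\nu_2+2-n)>3mn$$
and both factors are at least 2. For $m,n\geq8$ we also determine exactly when the rank of $M_\nu$ drops only on $\Hc$.

\medskip

Section \ref{bundle} identifies the polynomial that $M_\nu$ should compute. Section \ref{approx} treats central bidegrees and Section \ref{lateral} lateral ones. Examples are given in Section \ref{algo}.

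\section{The syzygy bundle}\label{bundle}

Let $\Ic$ be the ideal sheaf of $\Pc$, so that $(I^\sat)_\nu=H^0(\Ic(\nu))$, and define $\Mc$ by
\begin{equation}\label{syz}
0\to\Mc\to\Oc_X^4\to\Ic(d)\to0.
\end{equation}
It is reflexive on a smooth surface, hence a vector bundle, of rank 3 and determinant $\Oc(-d)$. On $X\times\Af^4$ we have the linear form
\begin{equation}\label{form}
\Mc\to\Oc,\qquad (a_i)\mapsto \textstyle\sum a_iT_i .
\end{equation}
Its zero scheme $\Gamma$ is the spectrum of the symmetric algebra of $\Ic(d)$. Over $X\setminus\Pc$ it is the line subbundle spanned by $(f_1,\ldots,f_4)$, whose closure we call $\Gamma_0$. Its fiber over $\pp\in\Pc$ is a linear space whose dimension is the minimal number of generators of $\Ic_\pp$. Hence, if $\Pc$ is locally defined by three equations, $\Gamma$ is a local complete intersection of pure codimension 3.

We shall compare the finitely generated $R$-modules
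$$\Sigma_\nu=\coker M_\nu\qquad\text{and}\qquad\tS_\nu=H^0(\Gamma,\Oc(\nu)).$$
For such a module $\Sigma$, put $\delta(\Sigma)=\prod\theta^{l_\theta}$, where $\theta$ runs over the primes of $R$ and $l_\theta$ is the length of the torsion of $\Sigma_{(\theta)}$. Polynomials of this kind are taken up to a non-zero constant. By the Smith normal form over $R_{(\theta)}$, $\delta(\Sigma_\nu)$ is the gcd of the minors of $M_\nu$ of size $\operatorname{rank}M_\nu$.

\begin{lemma}\label{divisor}
For each $\pp\in\Pc$ there is a non-zero form $G_\pp\in R$, depending only on the germs of the $f_i$ at $\pp$, such that for all $\nu$
$$\delta(\tS_\nu)=D:=F^{\deg\phi}\prod_{\pp\in\Pc}G_\pp.$$
\end{lemma}
\begin{proof}
The threefold $\Gamma_0$ is generically finite of degree $\deg\phi$ over $V(F)\subset\Af^4$. Remove from $\Af^4$ the image of $\Gamma_0\cap(\Pc\times\Af^4)$ and the points over which $\Gamma_0$ has an infinite fiber. Both sets have dimension at most 2. Over what remains, $\Gamma$ is finite, and is the disjoint union of $\Gamma_0$ and of schemes $\Gamma_\pp$ supported in $\{\pp\}\times\Af^4$. The first piece contributes $F^{\deg\phi}$. The piece $\Gamma_\pp$ is the restriction of $\Gamma$ to a large infinitesimal neighborhood of $\pp$, on which $\Oc(\nu)$ is trivial. Its contribution $G_\pp$ is therefore local and independent of $\nu$.
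\end{proof}

If $\Ic_\pp$ can be generated by three elements, then $G_\pp$ is a linear form raised to the power $e_\pp-d_\pp$, where $e_\pp$ and $d_\pp$ are the multiplicity and the colength of $\Ic_\pp$ (\cite[\S2]{BCJ}, \cite[Lemma 5.6]{Bot}). In particular $G_\pp=1$ for a complete intersection. When all base points are of this kind, $D$ is the determinant found in \cite{BD,Bot}. Every component of $\Gamma$ is then generically finite over a hypersurface, so $\tS_\nu$ has support $V(D)$.

\section{The approximation complex}\label{approx}

\subsection{Acyclicity}

The sheaf $\bigwedge^i\Mc$ is the sheaf of Koszul $i$-cycles of the $f_j$, twisted by $id$, since both are reflexive and they agree off $\Pc$. Thus the approximation complex of cycles \cite{HSV} in bidegree $\nu$ has terms
$$(\Zc_i)_\nu=H^0(\textstyle\bigwedge^i\Mc\otimes\Oc(\nu))\otimes R(-i),\qquad 0\leq i\leq3,$$
and its first map is $M_\nu$. It is the row $j=0$ of the hypercohomology spectral sequence of the Koszul complex of \eqref{form}, twisted by $\Oc(\nu)$:
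$$E_1^{-i,j}=H^j(\textstyle\bigwedge^i\Mc\otimes\Oc(\nu))\otimes R(-i)\ \Longrightarrow\ \HH^{j-i}.$$
This is a sheaf version of the spectral sequences used in \cite{BC,Bot,BuChen}.

The higher Koszul homology sheaves are supported on the affine set $\Pc\times\Af^4$, so they have no higher cohomology. Hence $\HH^0=\tS_\nu$, and the edge map is the natural map $\iota:\Sigma_\nu\to\tS_\nu$. If $\Pc$ is locally defined by three equations, the Koszul complex is a resolution and $\HH^l=0$ for $l<0$.

Since $\nu\in\NN^2$ we have $E_1^{0,1}=E_1^{0,2}=0$. Moreover $\nu$ is central if and only if $H^1(\Oc(\nu-d))=0$, that is, $E_1^{-3,1}=0$. Put
$$\nu'=d-(2,2)-\nu,\qquad \nu^*=\nu'+d=(2m-2-\nu_1,\,2n-2-\nu_2).$$
Serre duality and the self-duality of the Koszul complex give isomorphisms, compatible with the differentials up to sign,
\begin{equation}\label{dual}
H^j(\textstyle\bigwedge^i\Mc\otimes\Oc(\nu))^*\simeq H^{2-j}(\bigwedge^{3-i}\Mc\otimes\Oc(\nu')).
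\end{equation}
As $\bigwedge^{3-i}\Mc$ is a subsheaf of a trivial bundle, the row $j=2$ vanishes when $S_{\nu'}=0$.

\begin{lemma}\label{acyclic}
Suppose that $\Pc$ is locally defined by three equations and that $\nu$ is central. Then $(\Zc_\bullet)_\nu$ is acyclic. If $\Sigma_\nu$ is a torsion module, then $\iota$ is injective.
\end{lemma}
\begin{proof}
Since $E_1^{-3,1}=0$, no non-zero differential reaches $E_2^{-i,0}$ for $i\geq1$. So this term embeds in $\HH^{-i}=0$. The kernel of $\iota$ comes from the differentials $E_2^{-2,1}\to E_2^{0,0}$ and $E_3^{-3,2}\to E_3^{0,0}$, which are injective because $\HH^{-1}=0$. Their sources are submodules of free modules, so they vanish if $E_2^{0,0}=\Sigma_\nu$ is torsion.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $\nu\in\NN^2$ be central.
\begin{enumerate}
\item[(1)] If $(I^\sat)_{\nu^*}=0$, then the gcd of the minors of $M_\nu$ of size $\operatorname{rank}M_\nu$ is $D=F^{\deg\phi}\prod G_\pp$, whatever the base points are.
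\item[(2)] If $\Pc$ is locally defined by three equations, the following are equivalent:
\begin{enumerate}
\item[(a)] $(I^\sat)_{\nu^*}=0$;
\item[(b)] the gcd of the maximal minors of $M_\nu$ is $D$;
\item[(c)] $(\Zc_\bullet)_\nu$ is generically exact, with determinant $D$.
\end{enumerate}
When they hold, the maximal minors vanish exactly on $V(D)$.
\item[(3)] If $\Pc$ is locally a complete intersection, $\phi$ is birational and (a) fails, then $M_\nu$ has no non-zero maximal minor.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume $(I^\sat)_{\nu^*}=0$. Then $S_{\nu'}=0$, because $f_iS_{\nu'}\subset I_{\nu^*}$, so the row $j=2$ vanishes. We have $H^1(\Oc(\nu'))=0$ since $\nu$ is central, and \eqref{syz} then gives $H^1(\Mc(\nu'))=0$. By \eqref{dual}, $E_1^{-2,1}=0$. The only term left outside the row $j=0$ is $E_1^{-1,1}$, and we get an exact sequence
$$0\to\Sigma_\nu\to\tS_\nu\to H^1(\Mc(\nu))\otimes R(-1)\to0.$$
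The last module is free, so the first two have the same torsion. Lemma \ref{divisor} gives (1).

From now on $\Pc$ is locally defined by three equations. Then $\tS_\nu$ is torsion, so (a) implies $\Sigma_\nu=\tS_\nu$. This gives (b) and the assertion on $V(D)$. By Lemma \ref{acyclic}, $(\Zc_\bullet)_\nu$ is a free resolution of $\Sigma_\nu$, so (b) and (c) are equivalent.

It remains to prove (a) in two cases: when (b) holds, and when $\Sigma_\nu$ is torsion with $\Pc$ and $\phi$ as in (3). In both cases $\iota$ is injective by Lemma \ref{acyclic}, and its cokernel has codimension at least 2. In the first case this is because $\delta(\Sigma_\nu)=\delta(\tS_\nu)$. In the second, $D=F$ and $\iota$ is non-zero at the prime $(F)$.

Let $\Fc$ be the sheaf on $\PP^3$ associated to $\Sigma_\nu$. Its linear resolution shows that $H^2(\Fc(-2))=0$. Let $\overline\Gamma\subset X\times\PP^3$ be the surface defined by \eqref{form}, and $\pr$ its projection to $\PP^3$. The maps
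$$H^2(\Fc(-2))\to H^2(\pr_*\Oc_{\overline\Gamma}(\nu;-2))\to H^2(\Oc_{\overline\Gamma}(\nu;-2))$$
are surjective. For the first, $\coker\iota$ has support of dimension at most 1 in $\PP^3$. For the second, $R^1\pr_*$ has finite support and $R^2\pr_*=0$. By adjunction $\omega_{\overline\Gamma}=\Oc(d-(2,2);-1)$, so duality gives $H^0(\Oc_{\overline\Gamma}(\nu';1))=0$. But $H^0(\Ic(d+\nu'))=(I^\sat)_{\nu^*}$ maps injectively to this space, as one sees over $X\setminus\Pc$. Hence (a) holds.
\end{proof}

\begin{remark}
For $m=n$ and $\nu_1=\nu_2$, condition (a) is the bound of \cite{BD}, which is therefore optimal on the diagonal for every $\phi$ to which it applies. The region of \cite{Bot} consists of the central $\nu$ with $S_{\nu^*}=0$. Since $M_\nu$, $F$ and $I^\sat$ commute with field extensions, the theorem applies over any field.
\end{remark}

\section{Lateral bidegrees}\label{lateral}

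By symmetry we take $\nu_1\geq m$ and $0\leq\nu_2\leq n-2$. Set
$$p=\nu_1+1-m,\quad q=p-m,\quad z=n-1-\nu_2,\quad r=n-2z,\quad N=3z+r,$$
so that $p,z\geq1$, $\nu'=(-p-1,z-1)$ and $\nu^*=(-q-1,N-1)$. Put
$$\eps=3\dim S_\nu-\dim S_{\nu+d}=qr-3mz.$$
With $\alpha=2\nu_1+2-m$ and $\beta=2\nu_2+2-n$, we have
\begin{equation}\label{hyp}
\alpha=2q+3m>0,\qquad\beta=r,\qquad\alpha\beta-3mn=2\eps.
\end{equation}
\emph{Until Section \ref{range} we assume $\eps\geq0$}, which forces $r,q\geq1$. The empty set has infinite codimension.

\subsection{Reduction to three forms}

We identify $H^1(\PP^1,\Oc(-i-2))$ with the dual space $A_i^*$, and put
$$P=H^1(\Oc(\nu'))=A_{p-1}^*\otimes B_{z-1},\qquad Q=H^1(\Oc(\nu^*))=A_{q-1}^*\otimes B_{N-1}.$$
Then $\dim Q=3\dim P+\eps$. A triple $f\in\VV:=S_d^3$ defines by multiplication a map $\mu_f:P^3\to Q$. Let $\Delta\subset\VV$ be the closed set where $\mu_f$ is not injective. It is stable under $GL_3\times SL_2\times SL_2$. The map $\mu_f$ is studied for general $f$ in \cite{BDS}. We need to control it on three-dimensional families of triples, that is, to bound the codimension of $\Delta$.

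Let $f_1,\ldots,f_4$ be linearly independent. For $\tau\in\PP^3$ put $W_\tau=\{\sum a_if_i: a_i\in\kk,\ \sum a_i\tau_i=0\}$. For a closed $GL_3$-stable subset $\Delta'\subset\VV$, let $\Delta'_\phi\subset\PP^3$ be the set of $\tau$ such that the bases of $W_\tau$ lie in $\Delta'$. Counting dimensions with $\tau$ fixed shows that $\codim\Delta'_\phi\geq\codim\Delta'$ for general $\phi$. Since $\PP^3$ is proper, if $\Delta'_\phi$ is empty for one quadruple of forms, it is empty for a general one.

\begin{lemma}\label{reduction}
If $\Pc=\emptyset$ and $\Delta_\phi\neq\PP^3$, there is an exact sequence
$$0\to\Theta\to\Sigma_\nu\to\tS_\nu\to0$$
in which the support of $\Theta$ in $\PP^3$ is $\Delta_\phi$.
\end{lemma}
\begin{proof}
Here $S_{\nu'}=S_{\nu^*}=0$, so the row $j=2$ vanishes. Choose $\tau\notin\Hc\cup\Delta_\phi$ and let $\Mc_\tau$ be the kernel of the surjection $W_\tau\otimes\Oc\to\Oc(d)$. It has rank 2 and determinant $\Oc(-d)$, so
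$$H^1(\Mc_\tau(\nu))^*\simeq H^1(\Mc_\tau(\nu'))=\ker(W_\tau\otimes P\to Q)=0.$$
As $\Mc/\Mc_\tau\simeq\Oc$, we get $E_1^{-1,1}=0$. Since $\HH^{-1}=0$, the sequence holds with $\Theta=\coker(E_1^{-3,1}\to E_1^{-2,1})$. By \eqref{syz} and \eqref{dual}, the transpose of this last map at any $\tau\in\PP^3$ is
\begin{equation}\label{K}
K:=\ker(P^4\to Q)\longrightarrow P,\qquad(\xi_i)\mapsto\textstyle\sum\tau_i\xi_i.
\end{equation}
Its kernel is $\ker(W_\tau\otimes P\to Q)$.
\end{proof}

\begin{lemma}\label{upper}
If $\eps\leq2$ and $\eps<pz$, then $\codim\Delta_\phi\leq\eps+1$. If $r\leq\min(3,z)$, then $\codim\Delta_\phi\leq r$.
\end{lemma}
\begin{proof}
We have $\dim K\geq pz-\eps$. Restricting \eqref{K} to a subspace gives a $pz\times(pz-\eps)$ matrix of linear forms, which fails to be injective in codimension at most $\eps+1$.

For the second claim, fix a linear space $\PP^r\subset\PP^3$. The $W_\tau$ are the fibers of $\Omega^1_{\PP^3}(1)$, so multiplication gives on $\PP^1\times\PP^r$ a map
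$$B_{z-1}\otimes\big(\Oc(-m)\boxtimes\Omega^1_{\PP^3}(1)\big)\to B_{N-1}\otimes\Oc.$$
If it were injective at every point, its cokernel would be a bundle of rank $r$ with Chern class $(1+\eta_2-m\eta_1)^z(1-m\eta_1)^{-4z}$, where $\eta_1,\eta_2$ are the hyperplane classes. This is impossible, because the coefficient of $\eta_1\eta_2^r$ is $mz\big(4\binom zr-\binom{z-1}r\big)>0$. So there is a kernel vector at some $(s_0,\tau)$. Its tensor product with the evaluation at $s_0$, an element of $A_{p-1}^*$, shows that $\tau\in\Delta_\phi$. Thus $\Delta_\phi$ meets every $\PP^r$.
\end{proof}

\subsection{Three lemmas}

We shall study $\Delta$ near triples with a common factor. Fix a general $g\in S_{(m,r)}$. The curve $C=V(g)$ is smooth, irreducible and transverse to the lines $t=0$ and $v=0$. Let $\pi:X\to\PP^1$ be the first projection. For $1\leq b\leq3z$,
$$\Qc_b:=\coker\big(B_{b-1}\otimes\Oc(-m)\xrightarrow{g}B_{b+r-1}\otimes\Oc\big)=\pi_*\Oc_C(0,b+r-1)$$
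is a globally generated bundle on $\PP^1$ of rank $r$ and degree $mb$. The next lemma, and the idea of degenerating $C$ to a grid, are due to Giuffrida, Maggioni and Re \cite{GMR}. We include a proof valid in all characteristics.

\begin{lemma}\label{balanced}
The bundle $\Qc_b$ is balanced: each of its twists has $h^0=0$ or $h^1=0$.
\end{lemma}
\begin{proof}
Only the twists next to the change of sign of the Euler characteristic need checking. So it suffices, given $(i_1,i_2)$ with $i_2\geq r$, to find one curve on which $\Oc(i_1,i_2)$ has $h^0h^1=0$.

Take $g_1\in A_m$ and $g_2\in B_r$ squarefree. They define a union $C'$ of $m$ vertical lines and a union $C''$ of $r$ horizontal lines, meeting in $mr$ nodes. Let $\gamma\in S_{(m,r)}$ vanish at no node. The surface $g_1g_2=\lambda\gamma$ in $X\times\Af^1$ is smooth along its fiber $C'\cup C''$ over $\lambda=0$. Choose $j\geq1$ with $0\leq k'<r$, where $k'=i_2+1-jr$, and put $k''=i_1+1+jm$. The restriction $L$ of $\Oc(i_1,i_2)(jC')$ to this fiber has degree $k'-1$ on the vertical lines and $k''-1$ on the horizontal ones. Since $\lambda/g_1=g_2/\gamma$, its gluing constant $c_x$ at a node $x$ is a fixed multiple of $\gamma(x)^{\pm j}$. So the $c_x$ can be chosen general.

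If $k''<0$, then $h^0(L)=0$. Otherwise $H^0(L)$ and $H^1(L)$ are the kernel and cokernel of
$$H^0(L|_{C'})\oplus H^0(L|_{C''})\to\kk^{mr},\qquad(\sigma',\sigma'')\mapsto(\sigma''(x)-c_x\sigma'(x))_x.$$
It is enough to obtain maximal rank for one choice of the $c_x$, zeros being allowed. Mark $k'$ nodes on each vertical line, so that the numbers of marks on the horizontal lines differ by at most one. Put $c_x=1$ at the marked nodes and $c_x=0$ elsewhere. The first summand maps isomorphically onto the marked coordinates. Evaluation of $\sigma''$ at the unmarked nodes is injective on all horizontal lines, or surjective on all of them. So the rank is maximal, and we conclude by semicontinuity.
\end{proof}

As $mb\leq qr$, we obtain $H^0(\Qc_b(-q-1))=0$ and exact sequences
\begin{equation}\label{g}
0\to A_{p-1}^*\otimes B_{b-1}\xrightarrow{g}A_{q-1}^*\otimes B_{b+r-1}\to H^1(\Qc_b(-q-1))\to0.
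\end{equation}

The second lemma is a form of deformation to the normal cone. For $f,f'\in\VV$, let $\mu'_{f,f'}:\ker\mu_f\to\coker\mu_f$ be the map induced by $\mu_{f'}$.

\begin{lemma}\label{first}
Let $\VV'\subset\VV$ be a linear subspace and $Y\subset\VV'$ an irreducible locally closed subvariety on which $\mu_f$ has constant rank. Let $\Bc\subset Y\times\VV'$ be the set where $\mu'_{f,f'}$ is not injective. If an irreducible closed set $\Delta'\subset\Delta\cap\VV'$ meets $Y$, then $\codim_{\VV'}\Delta'\geq\codim_{Y\times\VV'}\Bc$.
\end{lemma}
\begin{proof}
The set of $(f,f',\lambda)\in Y\times\VV'\times\Af^1$ with $\lambda\neq0$ and $f+\lambda f'\in\Delta'$ is irreducible of dimension $\dim Y+\dim\Delta'+1$. Its closure contains $(f,0,0)$ for $f\in Y\cap\Delta'$, so it meets $\lambda=0$ in dimension $\dim Y+\dim\Delta'$. This intersection lies in $\Bc$. Indeed, locally on $Y$ we can write $\mu_f=\mathrm{diag}(\mathrm{Id},0)$. The Schur complement of the first block of $\mu_f+\lambda\mu_{f'}$ is then $\lambda(\mu'_{f,f'}+O(\lambda))$, and non-injectivity is a closed condition.
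\end{proof}

\begin{lemma}\label{binary}
Let $m\leq d_1,\ldots,d_l\leq p-1$ with $\sum(p-d_i)=p+\eps$. The tuples $(h_i)\in\bigoplus A_{d_i}$ whose ideal does not contain $A_{p-1}$ form a set of codimension at least $\min(l-1,\eps+1,m+1)$.
\end{lemma}
\begin{proof}
We may assume all $h_i\neq0$, as the other tuples have codimension at least $m+1$. The condition is that all $h_i$ lie in the annihilator of some non-zero $\zeta\in A_{p-1}^*$. This annihilator is a complete intersection of degrees $\rho\leq p+1-\rho$, and $\rho\leq d_i$ for all $i$. The points $[\zeta]$ with given $\rho$ depend on at most $\min(2\rho-1,p-1)$ parameters. Each imposes $\sum\min(\rho,p-d_i)$ linear conditions on $(h_i)$.

If two of the $p-d_i$ exceed $\rho$, this sum is at least $2\rho+l-2$. If only $p-d_1$ does, it is $\rho+d_1+\eps\geq2\rho+\eps$. If none does, it is $p+\eps$. Subtracting the number of parameters gives the bound in each case.
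\end{proof}

\subsection{The codimension of $\Delta$}

\begin{proposition}\label{codim}
Let $c=\min(\eps+1,r,m+1,4)$ and let $\phi$ be general. Then $\codim\Delta_\phi\geq c$. If $c\leq3$, then moreover $\codim(\Delta_\phi\cap\Hc)\geq c+1$.
\end{proposition}
\begin{proof}
We often use that binary forms of degree $j$ without common zero generate all forms of degree at least $2j-1$. Such a tuple is called coprime.

\medskip\noindent\emph{Step 1: triples divisible by $g$.}
For $w\in\WW:=B_{2z}^3$, let $U_w$ be the image and $\kappa(w)$ the corank of the square map $w:B_{z-1}^3\to B_{3z-1}$. By \eqref{g},
$$\ker\mu_{gw}=A_{p-1}^*\otimes\ker w.$$
So $gw\in\Delta$ if and only if $\kappa(w)\geq1$.

For $0\leq j\leq z-1$, let $\WW^{(j)}$ be the set of $w$ having a coprime syzygy $\sigma$ of degree $j$. The pairs $([\sigma],w)$ form a vector bundle over an open subset of $\PP^{3j+2}$. Hence $\WW^{(j)}$ is irreducible, of codimension at least
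$$(2z+j+1)-(3j+2)=2(z-j)-1.$$
If $\kappa(w)=1$, the generator $\sigma$ of $\ker w$ is coprime. So $\WW_1=\{\kappa=1\}$ is open in $\WW^{(z-1)}$, and irreducible. For each linear form $\ell\neq0$ it contains $\ell\cdot(v^{2z-1},t^{z-1}v^z,t^{2z-1})$, for which $U_w=\ell B_{3z-2}$. Thus no non-zero form lies in $U_w$ for all $w\in\WW_1$.

Suppose that $\kappa(w)\geq2$ and that $w\neq0$ has no syzygy of degree less than $z-1$. Then both generators of its syzygy module have degree $z-1$, so $w$ has a common quadratic factor. This happens in codimension 4. Hence $\{\kappa\geq2\}$ has codimension at least 3, and its only possible component of codimension 3 is the closure of $\WW^{(z-2)}$, for $z\geq2$.

\medskip\noindent\emph{Step 2: for $Y=g\WW_1$ and $\VV'=\VV$, we have $\codim\Bc\geq c$.}
Fix $w\in\WW_1$. As $f'$ ranges over $\VV$, the form $h=\sigma\cdot f'$ ranges over $S_{(m,N-1)}$. Let
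$$\Qc'=\coker\big(U_w\otimes\Oc(-m)\xrightarrow{g}B_{N-1}\otimes\Oc\big)=\textstyle\bigoplus_{i=0}^r\Oc(a_i).$$
We have $0\leq a_i\leq q$, the upper bound because $H^0(\Qc'(-q-1))=0$ by \eqref{g}. Also $\sum a_i=m(3z-1)$, so $\sum(q-a_i)=p+\eps$. The image of $h$ in $H^0(\Qc'(m))$ is an arbitrary tuple $(h_i)\in\bigoplus A_{m+a_i}$, and $\mu'$ is the induced map
$$H^1(\Oc(-p-1))\to H^1(\Qc'(-q-1)).$$
It is injective if and only if the ideal of the $h_i$ contains $A_{p-1}$. So Lemma \ref{binary} applies, with
$$l=\#\{i:a_i<q\}=r+1-h^0(\Qc'(-q)).$$

The space $H^0(\Qc_{3z}(-q))$ is the kernel of $g$ on $A_{p-2}^*\otimes B_{3z-1}$. By Lemma \ref{balanced} its dimension is $\max(0,r-\eps)\leq r-c+1$. Its intersection with $A_{p-2}^*\otimes U_w$ is $H^0(\Qc'(-q))$. If the kernel is non-zero, this intersection is a proper subspace for general $w$, by Step 1. Therefore $l\geq c$ for all $w\in\WW_1$, and $l\geq c+1$ for general $w$. So all fibers of $\Bc$ over $Y$ have codimension at least $c-1$, and the general one at least $c$. The claim follows.

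\medskip\noindent\emph{Step 3: a point of corank two.}
Assume $c=4$ and $z\geq3$, so that $m\geq3$, $r\geq4$ and $\eps\geq3$. Put
$$w_0=tv\cdot(v^{2z-2},t^{z-2}v^z,t^{2z-2})\in\WW^{(z-2)},\qquad\sigma=(t^{z-2},-v^{z-2},0).$$
We claim that $\codim\Bc\geq4$ for $Y=\{gw_0\}$ and $\VV'=\VV$.

Here $\ker w_0=\sigma B_1$ and $U_{w_0}=tvB_{3z-3}$, and $h=\sigma\cdot f'$ ranges over $S_{(m,N-2)}$. Write
$$h=h_1v^{N-2}+h_2t^{N-2}+tv\,h_0,\qquad h_1,h_2\in A_m,\quad h_0\in S_{(m,N-4)}.$$
If $\zeta=\zeta_1v+\zeta_2t\in A_{p-1}^*\otimes B_1$ lies in the kernel of $\mu'$, then $h_1\zeta_1=h_2\zeta_2=0$. Moreover, by \eqref{g}, the class $\Phi_\zeta(h_0)$ of $h_0\zeta$ in $H^1(\Qc_{3z-2}(-q-1))$ is determined by $h_1,h_2,\zeta$. This last space has dimension $2m+\eps$.

If $r\geq5$ we restrict to the subspace $h_1=h_2$, since a linear section of a closed cone can only lower its codimension. If $r=4$ we make no restriction. In both cases we may assume $h_1,h_2\neq0$, because $m+1\geq4$.

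Then $\zeta_i$ is the cohomology class of a principal part whose poles are bounded by the divisor of $h_i$. So a non-zero $\zeta$ is the class of a principal part with polar divisor $\Pi$ of degree $j\geq1$, where $j\leq m$ if $r\geq5$ and $j\leq2m$ if $r=4$. Its numerator is a nowhere vanishing linear form $\ell=\ell_1v+\ell_2t$ over $\Oc_\Pi$, with $h_i\ell_i=0$ on $\Pi$. The equation $\ell=0$ defines a scheme $\Xi\subset X$ which $\pi$ maps isomorphically onto $\Pi$. Let $j_0,j_1,j_2$ be the lengths of its intersections with $C$, $\{t=0\}$ and $\{v=0\}$. We count parameters and conditions with $j,j_0,j_1,j_2$ fixed.

A connected piece of $\Xi$ of length $a$ is a jet of a section of $\pi$, and depends on $a+1\leq2a$ parameters. Contact of length $i$ with one of the three curves removes at least $i$ of them. At a crossing of two curves the contacts are $(i,1)$, by transversality, and they remove at least $i+1$. So $\Xi$ depends on at most $2j-j_0-j_1-j_2$ parameters. It determines $\ell$ up to a unit of $\Oc_\Pi$, so the principal part, up to a scalar, depends on at most
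$$3j-1-j_0-j_1-j_2$$
parameters. The equations $h_i\ell_i=0$ impose $2j-j_1-j_2$ conditions on $(h_1,h_2)$ if $r=4$, and $j$ conditions on $h_1=h_2$ if $r\geq5$.

The map $\Phi_\zeta$ is the composition
\begin{multline*}
S_{(m,N-4)}\twoheadrightarrow H^0(\Qc_{3z-3}(m))\to H^0(\Qc_{3z-3}|_\Pi)\\
\xrightarrow{\ \ell\ }H^0(\Qc_{3z-2}|_\Pi)\to H^1(\Qc_{3z-2}(-q-1)).
\end{multline*}
The second map is onto. This is clear if $j\leq m$, and for $r=4$ the summands of $\Qc_{3z-3}$ have degree at least $\lfloor m(3z-3)/4\rfloor\geq m$. The third map has cokernel $\Oc_{\Xi\cap C}$, of length $j_0$. The last is a connecting map, of maximal rank because $\Qc_{3z-2}$ is balanced. So $h_0$ satisfies at least $\min(jr,2m+\eps)-j_0$ independent affine conditions.

Subtracting parameters from conditions, the codimension is at least
$$\min(4j,2m+\eps)-j+1\quad(r=4),\qquad\min(rj,2m+\eps)-2j+1\quad(r\geq5).$$
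By the bounds on $j$, both numbers are at least 4.

\medskip\noindent\emph{Step 4: the first assertion.}
Let $\Delta'$ be a component of $\Delta$ of codimension less than $c$. It is a cone, so $\Delta'\cap g\WW$ is non-empty, and all its components have codimension at most $c-1\leq3$ in $g\WW$. By Step 2 and Lemma \ref{first}, it does not meet $g\WW_1$. By Step 1, $c=4$, $z\geq2$, and $\Delta'\cap g\WW$ is the closure of $g\WW^{(z-2)}$. For $z\geq3$ this contradicts Step 3 and Lemma \ref{first}. For $z=2$, $\WW^{(0)}$ consists of the linearly dependent triples. Then $\Delta'_\phi$ is empty for $g$ times four independent binary quartics, hence for general $\phi$. So only components of codimension at least $c$ contribute to $\Delta_\phi$.

\medskip\noindent\emph{Step 5: the second assertion.}
Let $c\leq3$. For $\tau\in\Hc$ the forms in $W_\tau$ have a common zero. So it suffices to show that the triples in $\Delta$ with a common zero have codimension greater than $c$. Suppose they have a component of codimension at most $c$. It is stable under $SL_2\times SL_2$, which is transitive on $X$. So for every $x\in X$ it meets the space $\VV_x$ of triples vanishing at $x$ in a cone with a component of codimension at most $c-1\leq2$ in $\VV_x$.

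Take $x\in C$, so that $g\WW\subset\VV_x$. By Step 1 that component meets $Y=g\WW_1$. With $\Bc$ as in Step 2, Lemma \ref{first} shows that $\Bc\cap(Y\times\VV_x)$ has codimension at most $c-1$ in $Y\times\VV_x$. Membership in $\Bc$ depends only on $w$ and $h=\sigma\cdot f'$, and $\VV_x$ maps onto the hyperplane $h(x)=0$. Hence $\Bc\cap\{h(x)=0\}$ has codimension at most $c$ in $Y\times\VV$. By Step 2 it contains a component of $\Bc$ of codimension $c$. One component serves for infinitely many $x\in C$, and so lies in $\{h|_C=0\}$. This is impossible, as that set has codimension $(m+1)N-3z>3$.
\end{proof}

\subsection{The range for a general parametrization}\label{range}

\begin{theorem}\label{general}
Let $\nu\in\NN^2$ and let $\phi$ be general of bidegree $(m,n)$. Consider the properties
\begin{enumerate}
\item[(A)] $M_\nu$ has a non-zero maximal minor;
\item[(B)] the gcd of the maximal minors of $M_\nu$ is $F$;
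\item[(C)] the maximal minors of $M_\nu$ vanish exactly on $\Hc$.
\end{enumerate}
If $\nu$ is central, each of them holds if and only if $\nu_1\geq2m-1$ or $\nu_2\geq2n-1$. If $\nu$ is lateral, put $\alpha=2\nu_1+2-m$ and $\beta=2\nu_2+2-n$. Then:
\begin{itemize}
\item (A) holds if and only if $\alpha\beta\geq3mn$.
\item (B) holds if and only if $\alpha\beta\geq3mn+2$ and $\alpha,\beta\geq2$.
\item For $m,n\geq8$, (C) holds if and only if $\alpha\beta\geq3mn+6$ and $\alpha,\beta\geq4$. These inequalities are sufficient as soon as $m,n\geq3$.
\end{itemize}
\end{theorem}
\begin{proof}
A general $\phi$ has no base point and is birational, being a general projection of the embedding of $X$ by $\Oc(d)$. So $D=F$, and Theorem \ref{main} settles the central case. For lateral $\nu$ we use the notation of this section. By \eqref{hyp}, the three sets of inequalities read $\eps\geq0$, $\min(\eps+1,r)\geq2$ and $\min(\eps+1,r)\geq4$.

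Suppose $\eps<0$. At $(0:0:0:1)$ the matrix $M_\nu$ is surjective if and only if $f_4S_\nu\subset(f_1,f_2,f_3)_{\nu+d}$. The right side is a proper subspace of $S_{\nu+d}=S_dS_\nu$, so the inclusion fails for general $f_1,\ldots,f_4$. It then also fails after a general change of coordinates in $\PP^3$. Thus $M_\nu$ is not surjective at a general point, and (A), (B) and (C) all fail.

Suppose $\eps\geq0$. By Proposition \ref{codim}, Lemma \ref{reduction} applies. Hence (A) holds, the gcd of the maximal minors is $F\,\delta(\Theta)$, and they vanish exactly on $\Hc\cup\Delta_\phi$. So (B) means $\codim\Delta_\phi\geq2$. By Proposition \ref{codim} and Lemma \ref{upper}, this is equivalent to $\min(\eps+1,r)\geq2$.

Let $m\geq3$, so that $c=\min(\eps+1,r,4)$. If $c=4$, then $\Delta_\phi$ is empty and (C) holds. Let $c\leq3$ and $n\geq8$. We have $pz\geq m+1\geq4$, and $r\leq3$ implies $z\geq3$. So Lemma \ref{upper} gives $\codim\Delta_\phi\leq c$. By Proposition \ref{codim}, $\Delta_\phi$ is then not contained in $\Hc$, and (C) fails.
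\end{proof}

\section{Algorithm and examples}\label{algo}

Theorem \ref{main} changes only the choice of bidegree in the usual algorithm.
\begin{itemize}
\item Compute $I^\sat$, the saturation of $I$ with respect to $(s,u)\cap(t,v)$.
\item Among the central $\nu$ with $(I^\sat)_{\nu^*}=0$, choose one minimizing the number of rows $(\nu_1+1)(\nu_2+1)$.
\item Solve $\sum a_if_i=0$ in $S_\nu^4$ and form $M_\nu$.
\end{itemize}

Consider a bicubic parametrization with three simple base points whose coordinates $(t:v)$ are distinct. Then $(I^\sat)_{(0,2)}=0$, so we may take $\nu=(4,2)$. The matrix has 15 rows, which is the degree of $D$. The bounds of \cite{BD} and \cite{Bot} give 25 and 18 rows.

Next, let $\pp$ be a base point with $\Ic_\pp=(x,y)^3$ in local coordinates. This ideal needs four generators, so all maximal minors of $M_\nu$ vanish. After a linear change of the $T_i$, the local equations of $\Gamma$ are $yT_i-xT_{i+1}$, $i=1,2,3$, modulo $(x,y)^2$. Along $\{\pp\}\times\Af^4$ they generate $(x,y)$ outside the cone over a twisted cubic, so $G_\pp=1$. If each base point is of this kind or a complete intersection, the gcd in Theorem \ref{main}(1) is exactly $F^{\deg\phi}$.

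Finally, take a general $\phi$ of bidegree $(8,8)$. The region of \cite{Bot} requires $\nu_2\geq7$. Theorem \ref{general} gives the least $\nu_1$ for which each property holds when $\nu_2$ is smaller:
$$\begin{array}{c|ccc}
\nu_2&\text{(A)}&\text{(B)}&\text{(C)}\\ \hline
6&19&20&20\\
5&27&28&28\\
4&51&52&\text{never}\\
\leq3&\text{never}&\text{never}&\text{never}
\end{array}$$

\section{Comments and conclusion}

For base points locally defined by three equations, the central bidegrees in which linear syzygies give the implicit equation are now known exactly, and they depend only on the base scheme. For a general parametrization of any bidegree the whole range is known. Its lateral part does not give smaller matrices than those of \cite{Bot}, but it shows that the degree in one pair of variables can be nearly halved.

Three points are not settled here.
\begin{itemize}
\item We have not proved a converse of Theorem \ref{main}(1) when some base point needs four generators.
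\item Lateral bidegrees are classified only for general $\phi$.
\item The classification of property (C) is stated only for $m,n\geq8$, and some restriction is needed. For $(m,n)=(1,7)$ and $\nu=(2,5)$, the map $P^4\to Q$ is the $8\times8$ coefficient matrix of the $f_i$. So $K=0$ for general $\phi$ and (C) holds, although $\alpha\beta=3mn+4$.
\end{itemize}

\end{document}
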